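\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,enumitem,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks[1]

\begin{document}

\title{The Exponential Families in Which Superharmonic Priors Improve Prediction at Finite Sample Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In regular statistical models, a prior that is superharmonic for the Fisher metric asymptotically improves the Bayesian predictive distribution based on the Jeffreys prior under Kullback--Leibler loss. For normal means and for independent Poisson observables, the improvement is known to hold at finite sample sizes. This study determines all natural exponential families with that property. Provided that a nonconstant superharmonic prior exists, every such prior improves on the Jeffreys prior if and only if the variance function has the form $V(\mu)=a\mu\mu^\top+(\text{an affine function of }\mu)$. Sufficiency gives new dominance theorems for the negative multinomial family and its relatives. In these families the improvement begins in dimension two and can be bounded away from zero over the whole parameter space. Necessity shows that, in every other family, some superharmonic prior fails at each large sample size. In particular, among exponential families with independent coordinates, only normal and Poisson coordinates have the property.
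\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{e} consider prediction in a natural exponential family on $\R^d$. Let $\nu$ be a measure that is not carried by a hyperplane, and let $\psi(\theta)=\log\int e^{\theta\cdot x}\nu(\dd x)$. The parameter space $\Theta$ is the interior of $\{\psi<\infty\}$ and is assumed to be nonempty. The observation $x$ and the target $y$ are independent, with distributions
\begin{equation*}
e^{\theta\cdot x-r\psi(\theta)}\nu_r(\dd x),\qquad e^{\theta\cdot y-s\psi(\theta)}\nu_s(\dd y),
\end{equation*}
where $\nu_r$ is the $r$-fold convolution of $\nu$. Thus $r$ and $s$ are sample sizes, or arbitrary positive durations if $\nu$ is infinitely divisible. The mean of one observation is $\mu=\psi'(\theta)$, and its covariance matrix $\psi''(\theta)$, regarded as a function of $\mu$, is the variance function $V(\mu)$.

The Fisher metric is $g=\psi''$, and the Jeffreys prior is its volume element $\pi_\J(\dd\theta)=(\det g)^{1/2}\dd\theta$. Let $p_\J(y\mid x)$ and $p_f(y\mid x)$ be the Bayesian predictive densities based on $\pi_\J$ and $f\pi_\J$. They are compared through
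\begin{equation*}
\mathcal G_{r,s}(\theta,f)\coloneqq\E_\theta\log\frac{p_f(y\mid x)}{p_\J(y\mid x)},
\end{equation*}
which is the reduction in Kullback--Leibler (K-L) risk whenever the risk of $p_\J$ is finite. We say that $p_f$ weakly dominates $p_\J$ if $\mathcal G_{r,s}\ge0$ on $\Theta$, and strictly dominates it if $\mathcal G_{r,s}>0$ on $\Theta$.

Stein~\cite{stein} connected superharmonic priors with improved estimation of a normal mean. For prediction, Komaki~\cite{komaki06} established a general principle: in a regular model, $p_f$ asymptotically dominates $p_\J$ if $f$ is positive, nonconstant, and superharmonic for the Fisher metric. That result concerns the leading term as $r\to\infty$ with $\theta$ and $f$ fixed. It does not give dominance at any particular sample size.

The principle has been shown to be exact in two basic models. George et al.~\cite{glx} proved this for the normal mean, extending Komaki~\cite{komaki01}. Li and Komaki~\cite{lk} proved it for independent Poisson observables, extending Komaki~\cite{komaki04}. They found that a boundary condition is needed, which can be met by symmetrizing the prior in the coordinates $\sqrt{\lambda_i}$, and they suggested that their method might extend to other distributions. Finite-sample results are also available for particular priors in the two-dimensional Wishart model~\cite{komaki09} and for particular hierarchical priors in negative multinomial models~\cite{hk,hamura}. For independent gamma observables, Li and Komaki~\cite{lkgamma} recently obtained dominance by replacing the Laplacian with a Markov operator that depends on the shape parameters of both samples. These results leave open the question of which models satisfy the principle exactly.

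This study answers the question for natural exponential families. Following Casalis~\cite{casalis}, a family is called \emph{simple quadratic} if
\begin{equation}\label{eq:sq}
V(\mu)=a\,\mu\mu^\top+V_1(\mu)
\end{equation}
for a constant $a\in\R$ and an affine matrix-valued function $V_1$. Theorem~\ref{thm:suff} shows that the principle is exact in the simple quadratic families. Theorem~\ref{thm:nec} shows that it is exact in no other family, apart from those in which it is empty because all superharmonic priors are constant.

Both proofs concern the Markov kernel that draws data from $\theta$ and then draws a new parameter from the posterior. Eaton~\cite{eaton} introduced this kernel to study admissibility. It was studied for Poisson models by Hobert and Robert~\cite{hr}, and Diaconis et al.~\cite{dks} diagonalized the corresponding Gibbs samplers for the univariate families of Morris~\cite{morris}. We show that, for the Jeffreys prior in a simple quadratic family other than the multinomial, the kernel is the reflecting heat kernel of the Fisher metric at an independent random time. The passage from a factorization of kernels to dominance by Jensen's inequality follows the idea of~\cite{lkgamma}. Conversely, dominance forces the kernel to have a mean value property for harmonic functions, and we solve the resulting equations for $\psi$.

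Section~\ref{sec:suff} states the dominance theorem and Section~\ref{sec:nec} states its converse. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} discusses the scope of the results. The two theorems are proved in the Appendices.

\section{Improved Bayesian Prediction in Simple Quadratic Families}\label{sec:suff}

The Riemannian manifold $(\Theta,g)$ can be incomplete, as it is in the Poisson model, so a boundary condition must be specified. Let $P_t$ be the reflecting heat semigroup, that is, the semigroup of the Dirichlet form $\int|\nabla u|^2\dd\pi_\J$ on $W^{1,2}(\Theta)$.

\begin{definition}
A superharmonic prior is a prior $f\pi_\J$, where $f\ge0$ is locally integrable and not almost everywhere zero, and $P_tf\le f$ almost everywhere for every $t>0$.
\end{definition}

We also call $f$ itself a superharmonic prior. The definition is unchanged if the metric is multiplied by a constant. A nonconstant superharmonic prior exists if and only if $P_t$ is transient, that is, has a Green function~\cite{fot}. Transience requires $d\ge2$ and $\pi_\J(\Theta)=\infty$.

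Casalis~\cite{casalis} proved that, up to affine transformations and convolution powers, there are exactly $2d+4$ simple quadratic families on $\R^d$. One is the multinomial family. Its Jeffreys prior is proper, so it has no nonconstant superharmonic prior. The others are infinitely divisible and fall into two groups.
\begin{itemize}
\item The \emph{flat} families have $k$ Poisson and $d-k$ normal coordinates, $0\le k\le d$:
\[
\psi(\theta)=\sum_{i\le k}e^{\theta_i}+\frac12\sum_{i>k}\theta_i^2 .
\]
\item The \emph{curved} families have $\psi=-p\log D$, where $p>0$ and $D(\theta)=D_0(\theta)-\sum_{i\le k}e^{\theta_i}$. There are three choices of $D_0$:
\[
\begin{array}{lll}
D_0=1, & k=d & \text{(negative multinomial)},\\
D_0=\cos\theta_d,\quad |\theta_d|<\pi/2, & k=d-1 & \text{(hyperbolic)},\\
D_0=-\theta_{k+1}-\frac12\sum_{i>k+1}\theta_i^2, & 0\le k\le d-1 & \text{(negative multinomial--gamma--normal)}.
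\end{array}
\]
\end{itemize}
In every case the first $k$ coordinates of an observation are counts.

Let $\mathbb X$ be the Euclidean space $\R^d$ in the flat case, and the hyperbolic space $\mathbb H^d$ of curvature $-1$ in the curved case. Appendix~\ref{app:suff} gives an explicit map $\xi:\Theta\to\mathbb X$. Up to a constant factor in the metric, it is an isometry onto a chamber bounded by $k$ orthogonal hyperplanes. The reflections in these hyperplanes form the group $\{1,-1\}^k$, and $P_t$ acts on even extensions as the heat semigroup of $\mathbb X$. Hence $f$ is a superharmonic prior exactly when its even extension is superharmonic on $\mathbb X$. For the Poisson model, $\xi_i=\sqrt{\lambda_i}$, and this is the symmetrization in~\cite{lk}. In this section we normalize time so that $P_t=e^{t\Delta}$, where $\Delta$ is the Laplacian of $\mathbb X$.

For a general family, put $M_r(x)=\int e^{\theta\cdot x-r\psi(\theta)}\pi_\J(\dd\theta)$. The Jeffreys posterior is proper when $M_r(x)<\infty$, and then its density with respect to $\pi_\J$ is $\pi_r(\theta\mid x)=e^{\theta\cdot x-r\psi(\theta)}/M_r(x)$. Define
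\[
\bar f_r(x)\coloneqq\int f(\theta)\pi_r(\theta\mid x)\,\pi_\J(\dd\theta),\qquad T_rf(\theta)\coloneqq\E_\theta\bar f_r(x).
\]
Bayes' formula gives
\begin{equation}\label{eq:ratio}
\frac{p_f(y\mid x)}{p_\J(y\mid x)}=\frac{\bar f_{r+s}(x+y)}{\bar f_r(x)} .
\end{equation}
Finally, let $\gamma(q)\coloneqq2q(2q-d+1)$.

\begin{theorem}\label{thm:suff}
Consider a flat or curved family and durations $r,s>0$. In the curved case, assume $rp>(d-1)/2$.
\begin{enumerate}[label=\arabic*)]
\item The Jeffreys posterior is almost surely proper, and $T_r=\E P_{\tau_r}$. Here $\tau_r=1/(4r)$ in the flat case. In the curved case, $\tau_r$ is the sum of independent exponential variables with rates $\gamma(rp+j)$, $j=0,1,2,\dots$.
\item For every superharmonic prior $f$, the posterior is almost surely proper and
\begin{equation}\label{eq:evalue}
\E_\theta\,\frac{p_\J(y\mid x)}{p_f(y\mid x)}\le1\qquad\text{for every }\theta\in\Theta .
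\end{equation}
If $f$ is not constant, then $p_f$ strictly dominates $p_\J$.
\item In the curved case, suppose that $P_tf\le e^{-ct}f$ for some $c>0$ and all $t>0$. Then
\begin{equation}\label{eq:gain}
\inf_{\theta\in\Theta}\mathcal G_{r,s}(\theta,f)\ge\sum_{j=0}^\infty\log\frac{1+c/\gamma(rp+j)}{1+c/\gamma((r+s)p+j)}>0 .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:suff}. The flat cases $k=0$ and $k=d$ contain the superharmonic theorem of~\cite{glx} and the equal-duration theorem of~\cite{lk}, respectively. The prior does not have to depend on $r$ or $s$, and no differentiability or growth condition is imposed on it. Nonconstant superharmonic priors exist for $d\ge3$ in the flat families and for $d\ge2$ in the curved families.

\section{Necessity of a Simple Quadratic Variance Function}\label{sec:nec}

We now return to an arbitrary natural exponential family. The following two assumptions ensure that $p_\J$ is defined and that there is a superharmonic prior to compare with it.
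\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item The Jeffreys posterior is almost surely proper for all large $r$.
\item There is a nonconstant superharmonic prior.
\end{enumerate}

\begin{theorem}\label{thm:nec}
Assume (A1) and (A2), and fix an integer $s\ge1$. Suppose that, for infinitely many integers $r$, the predictive density $p_f$ weakly dominates $p_\J$ for every superharmonic prior $f$ that is bounded away from $0$ and $\infty$. Then the family is simple quadratic.
\end{theorem}

The proof is given in Appendix~\ref{app:nec}. No condition such as absolute continuity is placed on $\nu$, so discrete and mixed families are included. Theorems~\ref{thm:suff} and~\ref{thm:nec} together give the following alternative.

\begin{corollary}\label{cor:iff}
Assume (A1) and (A2).
\begin{enumerate}[label=\arabic*)]
\item If \eqref{eq:sq} holds, then for all large $r$ and all $s$, every nonconstant superharmonic prior gives a predictive density that strictly dominates $p_\J$.
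\item If \eqref{eq:sq} does not hold, then for each $s$ and all large $r$, there are a bounded superharmonic prior $f$ and a point $\theta$ with $\mathcal G_{r,s}(\theta,f)<0$.
\end{enumerate}
\end{corollary}

If the coordinates are independent, the off-diagonal entries of $V$ vanish. Then \eqref{eq:sq} forces $a=0$, so each coordinate has an affine variance function. Such a coordinate is normal or Poisson up to an affine transformation~\cite{morris}.

\begin{corollary}\label{cor:prod}
Consider a product of one-parameter natural exponential families that satisfies (A1) and (A2). The first case of Corollary~\ref{cor:iff} occurs if and only if each factor is normal or Poisson, up to an affine transformation.
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Point and Subspace Shrinkage in Curved Families}
The hyperbolic counterparts of points and affine subspaces are the complete totally geodesic subspaces of $\mathbb H^d$.

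\begin{proposition}\label{prop:sub}
Consider a curved family with $d\ge2$ and $rp>(d-1)/2$. Let $S\subset\mathbb H^d$ be such a subspace, of dimension $0\le l\le d-1$, and let $0<b\le d-1$. Then $p_f$ strictly dominates $p_\J$ for
\[
f(\theta)=\sum_{\sigma\in\{1,-1\}^k}\cosh^{-b}\dist(\sigma\xi(\theta),S).
\]
If $b<d-1$, then \eqref{eq:gain} holds with $c=b\min\{d-1-b,\,d-l\}$.
\end{proposition}

\begin{proof}
Write $t=\dist(\cdot,S)$. On functions of $t$, the Laplacian is $\partial_t^2+\{(d-l-1)\coth t+l\tanh t\}\partial_t$. The bounded smooth function $F=\cosh^{-b}t$ therefore satisfies
\[
\Delta F/F=-b(d-1-b)-b(b+1-l)\cosh^{-2}t .
\]
The right side is affine in $\cosh^{-2}t\in(0,1]$, with end values $-b(d-1-b)$ and $-b(d-l)$. Hence $\Delta F<0$ and $\Delta F\le-cF$. The same inequalities hold for the sum over reflections, and Theorem~\ref{thm:suff} applies.
\end{proof}

The subspace priors for the Poisson model in~\cite{lk} require codimension at least three. Here any positive codimension is allowed.

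\subsection{Negative Multinomial Counts}
Take $p=1$, $\omega_i=e^{\theta_i}$, and $\omega_0=1-\sum_{i=1}^d\omega_i$. Then
\[
p(x\mid\omega)=\frac{\Gamma(r+\sum_ix_i)}{\Gamma(r)\prod_ix_i!}\,\omega_0^r\prod_{i=1}^d\omega_i^{x_i},
\qquad
\pi_\J\propto\omega_0^{-(d+1)/2}\prod_{i=1}^d\omega_i^{-1/2}\,\dd\omega .
\]
This model describes inverse sampling, and also Poisson counts with a common gamma-distributed exposure. Let $s_L$ be the squared Euclidean distance to a proper linear subspace $L\subset\R^d$. Proposition~\ref{prop:sub} covers the priors
\[
f=\sum_{\sigma\in\{1,-1\}^d}\Bigl\{1+\frac{s_L(\sigma_1\sqrt{\omega_1},\dots,\sigma_d\sqrt{\omega_d})}{\omega_0}\Bigr\}^{-b/2},\qquad0<b\le d-1 .
\]
The choice $L=\mathrm{span}((1,\dots,1))$ shrinks toward equal cell probabilities. The choice $L=\{0\}$ gives $f\propto\omega_0^{b/2}$. For instance, if $d=2$ and $r=s=1$, then the prior $\omega_0^{1/4}\pi_\J$ lowers the K-L risk by at least $\log(9/8)$ at every parameter value.

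\subsection{Families in Which the Principle Is Not Exact}
The following families satisfy (A1) and (A2) but not \eqref{eq:sq}: independent gamma observables with $d\ge3$, the normal family with unknown mean and variance, and the Wishart families of order at least two. Each therefore falls under the second case of Corollary~\ref{cor:iff}. In particular, the Markov operator of~\cite{lkgamma} cannot simply be replaced by the Laplacian.

The gamma model has a Euclidean Fisher metric, as does the normal mean model. The normal family with unknown mean and variance is a hyperbolic plane, as is the curved family with $d=2$ and $k=0$. Thus the Fisher metric alone does not decide whether the principle is exact.

\section{Discussion}\label{sec:disc}

The analogy between the normal and Poisson models observed in~\cite{lk} has an exact form. In both models, sampling followed by a draw from the Jeffreys posterior is Brownian motion in the Fisher metric, run for a fixed time. The reflections in the Poisson model arise in Appendix~\ref{app:suff} from restricting a doubled sample to even counts. In the curved families the same description holds with a random time, and Theorem~\ref{thm:nec} shows that no further exponential family has the resulting dominance property.

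Theorem~\ref{thm:nec} concerns the class of all superharmonic priors. Outside the simple quadratic families, particular superharmonic priors can still dominate the Jeffreys prior, as in~\cite{komaki09}. The failing prior in Corollary~\ref{cor:iff} may depend on $r$, so there is no conflict with the asymptotic theorem of~\cite{komaki06}. Coordinatewise unequal durations, which are treated in~\cite{lk}, are not considered here. The classification of models that are not full exponential families remains open.

\appendices

\section{Proof of Theorem~\ref{thm:suff}}\label{app:suff}

Write $\bar\theta=(\theta+\theta')/2$ and
\[
B(\theta,\theta')\coloneqq\psi(\theta)+\psi(\theta')-2\psi(\bar\theta).
\]
Near the diagonal, $B$ equals $\frac14g(\theta'-\theta,\theta'-\theta)$ to second order. Whenever the posterior is proper, the kernel of $T_r$ with respect to $\pi_\J$ is
\begin{equation}\label{eq:kernel}
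T_r(\theta,\theta')=e^{-r\psi(\theta)-r\psi(\theta')}\int e^{(\theta+\theta')\cdot x}\,\frac{\nu_r(\dd x)}{M_r(x)} .
\end{equation}

\subsection{Proof of Part 1}
Step~1 constructs the map $\xi$. Step~2 identifies $T_r$ with a reflected radial kernel. Step~3 writes that kernel as a mixture of heat kernels.

\subsubsection*{Step 1}
In the flat case, put $\xi_i=e^{\theta_i/2}$ for $i\le k$ and $\xi_i=\theta_i/2$ for $i>k$. Then $B(\theta,\theta')=|\xi(\theta)-\xi(\theta')|^2$.

In the curved case, let $[U,U']=U_0U_0'-\sum_{i=1}^dU_iU_i'$ be the Lorentz form on $\R^{d+1}$. Let the last $k$ coordinates of $U(\theta)$ be $e^{\theta_1/2},\dots,e^{\theta_k/2}$. For the three choices of $D_0$, let the remaining coordinates be, respectively,
\[
(1),\qquad\Bigl(\cos\frac{\theta_d}2,\ \sin\frac{\theta_d}2\Bigr),\qquad
\Bigl(\frac{1+w}2,\ \frac{1-w}2,\ \frac{\theta_{k+2}}2,\dots,\frac{\theta_d}2\Bigr),
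\]
where $w=-\theta_{k+1}-\frac14\sum_{i>k+1}\theta_i^2$. Substitution gives $[U(\theta),U(\theta')]=D(\bar\theta)$. Hence $\xi=U/\sqrt D$ lies on the hyperboloid $\mathbb H^d$.

The three cases normalize $U$ by $U_0=1$, by $U_0^2+U_1^2=1$, and by $U_0+U_1=1$. Each future timelike ray contains exactly one normalized vector. Thus $\xi$ is a diffeomorphism onto the chamber in which the last $k$ coordinates are positive. Since $\cosh\dist(\xi,\xi')=[\xi,\xi']$,
\[
B(\theta,\theta')=2p\log\cosh\dist(\xi(\theta),\xi(\theta')).
\]
Comparing second-order terms shows that $g$ is the pullback of the metric of $\mathbb X$, multiplied by $4$ in the flat case and by $4p$ in the curved case.

\subsubsection*{Step 2}
Let $K_r(\xi,\xi')$ be $e^{-r|\xi-\xi'|^2}$ in the flat case and $\cosh^{-2rp}\dist(\xi,\xi')$ in the curved case. It is integrable over $\mathbb X$; in the curved case this uses $2rp>d-1$. The integral does not depend on $\xi$. We can therefore choose a constant $c_r$ such that
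\[
\widetilde T_r(\theta,\theta')\coloneqq c_r\sum_{\sigma\in\{1,-1\}^k}K_r(\xi(\theta),\sigma\xi(\theta'))
\]
integrates to one against $\pi_\J(\dd\theta')$.

The reflection $\sigma$ replaces $e^{\bar\theta_i}$ by $\sigma_ie^{\bar\theta_i}$ in $\psi(\bar\theta)$. The first $k$ coordinates of the data are counts, so
\[
K_r(\xi(\theta),\sigma\xi(\theta'))=e^{-r\psi(\theta)-r\psi(\theta')}\int\Bigl(\prod_{i\le k}\sigma_i^{z_i}\Bigr)e^{\bar\theta\cdot z}\,\nu_{2r}(\dd z).
\]
Summation over $\sigma$ retains the points at which $z_1,\dots,z_k$ are all even. Consequently,
\begin{equation}\label{eq:tilde}
\widetilde T_r(\theta,\theta')=e^{-r\psi(\theta)-r\psi(\theta')}\int e^{(\theta+\theta')\cdot x}\,\widetilde\nu(\dd x)
\end{equation}
for a positive measure $\widetilde\nu$. Integrating over $\theta'$ yields
\[
\int e^{\theta\cdot x}M_r(x)\,\widetilde\nu(\dd x)=e^{r\psi(\theta)}\qquad(\theta\in\Theta).
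\]
Uniqueness of Laplace transforms gives $M_r\widetilde\nu=\nu_r$. Thus $M_r$ is finite $\nu_r$-almost everywhere, and \eqref{eq:kernel} and \eqref{eq:tilde} give $T_r=\widetilde T_r$.

\subsubsection*{Step 3}
On even extensions, $T_r$ acts by the normalized kernel $K_r$. In the flat case this is the heat kernel at time $1/(4r)$.

In the curved case, let $S_q$ be the Markov operator on $\mathbb H^d$ with kernel proportional to $\cosh^{-2q}\dist$. Such kernels are known as Berezin kernels~\cite{vdh}. The radial Laplacian $\partial_t^2+(d-1)\coth t\,\partial_t$ gives
\[
(\gamma(q)-\Delta)\cosh^{-2q}t=2q(2q+1)\cosh^{-2q-2}t .
\]
Both powers are integrable and bounded, and the resolvent $\gamma(\gamma-\Delta)^{-1}$ preserves integrals. Hence
\[
S_q=\gamma(q)\{\gamma(q)-\Delta\}^{-1}S_{q+1}.
\]
This resolvent is the mean of $P_t$ over an exponential time with rate $\gamma(q)$. Iterate the identity, starting from $q=rp$. The operators $S_{q+N}$ converge strongly to the identity on $L^2$, and $\sum_j\gamma(q+j)^{-1}<\infty$. In the limit we obtain $T_r=\E P_{\tau_r}$.

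\subsection{Proof of Parts 2 and 3}
Step~1 factorizes $T_r$ through $T_{r+s}$. Step~2 converts the factorization into an inequality on the sample space. Step~3 proves strictness.

\subsubsection*{Step 1}
An exponential variable with rate $\gamma$ is distributed as the sum of an exponential variable with rate $\gamma'>\gamma$ and an independent nonnegative variable. Indeed, the quotient of their Laplace transforms is
\[
\frac{\gamma/(\gamma+c)}{\gamma'/(\gamma'+c)}=\frac\gamma{\gamma'}+\Bigl(1-\frac\gamma{\gamma'}\Bigr)\frac\gamma{\gamma+c}.
\]
Apply this to each summand of $\tau_r$. It follows that $\tau_r$ is distributed as $\tau_{r+s}+\tau'$, with $\tau'\ge0$ independent of $\tau_{r+s}$. The same statement is trivial in the flat case.

Put $f^*=\E P_{\tau'}f$. For a superharmonic prior, almost everywhere,
\begin{equation}\label{eq:factor}
f^*\le f,\qquad T_rf=T_{r+s}f^*,\qquad T_rf\le f,\qquad T_{r+s}f\le f .
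\end{equation}

\subsubsection*{Step 2}
The function $e^{r\psi}T_rf$ is the Laplace transform of $\bar f_r\nu_r$. It is finite almost everywhere by \eqref{eq:factor}, so it is finite and continuous on $\Theta$. The same argument applies at $r+s$. Thus the posteriors are almost surely proper, and the equality in \eqref{eq:factor} holds at every $\theta$.

With $z=x+y$, that equality reads $\E_\theta\bar f_r(x)=\E_\theta\overline{f^*}_{r+s}(z)$. The statistic $z$ is sufficient and complete, so
\[
\E\bigl(\bar f_r(x)\mid z\bigr)=\overline{f^*}_{r+s}(z)\le\bar f_{r+s}(z).
\]
Together with \eqref{eq:ratio}, this proves \eqref{eq:evalue}. Jensen's inequality then gives $\mathcal G_{r,s}\ge0$.

Under the hypothesis of Part~3, we have $f^*\le(\E e^{-c\tau'})f$. The same argument gives $\mathcal G_{r,s}\ge-\log\E e^{-c\tau'}$, which is \eqref{eq:gain}.

\subsubsection*{Step 3}
Suppose that $\mathcal G_{r,s}(\theta,f)=0$ at some $\theta$. By \eqref{eq:evalue} and strict concavity of the logarithm, $\bar f_r(x)=\bar f_{r+s}(z)$ almost surely.

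Write $x$ as a sum of independent increments over equal periods shorter than $s$. Exchanging one increment with an increment of $y$ of the same duration preserves $z$ and the joint distribution. Hence $\bar f_r(x)$ is almost surely unchanged when one increment is replaced by an independent copy. Replacing the increments one at a time shows that $\bar f_r$ is almost surely constant.

Therefore $T_rf$ is constant. Since $P_t$ commutes with $T_r$ and preserves constants, $T_r(f-P_tf)=0$. The kernel of $T_r$ is positive and $f-P_tf\ge0$, so $f=P_tf$ for every $t$. It follows that $f=T_rf$ is constant.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:nec}}\label{app:nec}

Here $\Delta$ and $\nabla$ refer to the Fisher metric, which is real analytic. By (A2), $d\ge2$. A complex tangent vector $u$ is called \emph{null} if $|u|^2\coloneqq g(u,u)=0$, where $g$ is extended bilinearly. We write $O(r^{-\infty})$ for a quantity that is $O(r^{-N})$ for every $N$.

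The proof has six steps. Step~1 expands the kernel $T_r$, and Step~2 derives a mean value property from dominance. Steps~3 and~4 turn this property into equations along complex null geodesics, of the kind that occur in Hadamard's construction of fundamental solutions~\cite{friedlander}. Step~5 solves those equations. Step~6 deduces \eqref{eq:sq}.

\subsubsection*{Step 1}
Formula \eqref{eq:kernel} can be written as
\begin{equation}\label{eq:mid}
T_r(\theta,\theta')=\rho_r(\bar\theta)\,e^{-rB(\theta,\theta')},\qquad\rho_r(\theta)\coloneqq\E_\theta\pi_r(\theta\mid x).
\end{equation}
We claim that $T_r(\theta,\cdot)$ has mass $O(r^{-\infty})$ outside any neighborhood of $\theta$. We also claim that, locally uniformly in $\theta$, there is a complete asymptotic expansion
\begin{equation}\label{eq:rho}
\rho_r(\theta)\sim\Bigl(\frac r{4\pi}\Bigr)^{d/2}\bigl\{1+\rho^{(1)}(\theta)r^{-1}+\rho^{(2)}(\theta)r^{-2}+\cdots\bigr\}
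\end{equation}
with smooth coefficients.

Let $z=(rg)^{-1/2}(x-r\mu)$. The event $|z|>\log r$ has probability $O(r^{-\infty})$. Consider
\begin{equation}\label{eq:recip}
\frac1{\pi_r(\theta\mid x)}=\int e^{(\theta'-\theta)\cdot x-r\psi(\theta')+r\psi(\theta)}\,\pi_\J(\dd\theta').
\end{equation}
Restrict the integral to $|\theta'-\theta|\le r^{-1/2}$ and pair opposite points. This gives $\pi_r(\theta\mid x)=O(r^{d/2})$ uniformly in $x$. Thus the event $|z|>\log r$ can be discarded in both claims.

Fix $r_0$ for which (A1) applies. The convex function $M_{r_0}$ is finite $\nu_{r_0}$-almost everywhere, so it is locally bounded near $r_0\mu$. By this bound and the strict concavity of the log-likelihood, the part of \eqref{eq:recip} outside a fixed neighborhood of $\theta$ is exponentially small when $|z|\le\log r$. This proves the first claim. Laplace's method then gives, for every $N$,
\[
\pi_r(\theta\mid x)=\Bigl(\frac r{2\pi}\Bigr)^{d/2}\Bigl\{e^{-|z|^2/2}\sum_{j<N}r^{-j/2}q_j(z)+O\bigl(r^{-N/2}\log^{C_N}r\bigr)\Bigr\}.
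\]
Here $q_0=1$, and $q_j$ is a polynomial with the parity of $j$ and with coefficients smooth in $\theta$.

The Fourier transform of $q_j(z)e^{-|z|^2/2}$ has Gaussian decay. Its expectation is therefore obtained by Fourier inversion, using the cumulant expansion of the characteristic function of $z$ at frequencies up to $\log r$. This requires no smoothness of $\nu$. Odd powers of $r^{-1/2}$ vanish by parity, and $\E e^{-|z|^2/2}\to2^{-d/2}$. This proves \eqref{eq:rho}.

\subsubsection*{Step 2}
Fix $\theta$, and let $h$ be harmonic near $\theta$. We construct bounded superharmonic priors $F_+$ and $F_-$ that equal a constant plus $\pm\delta h$ near $\theta$, for some $\delta>0$.

By (A2), the Green function $G=G(\theta,\cdot)$ of $P_t$ exists. Choose a small ball $U$ about $\theta$ such that $h$ is harmonic on $U$ and $\nabla G\ne0$ on $U\setminus\{\theta\}$. Take $c>\max_{\partial U}G$. Let $\Phi$ be smooth and concave, with $\Phi(t)=t$ for $t\le c$, $\Phi''<0$ on $(c,c+3)$, and $\Phi$ constant on $[c+3,\infty)$. Let $\chi_0$ be smooth, equal to $0$ below $c+1$ and to $1$ above $c+2$. Define
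\[
F_\pm=\Phi(G)\pm\delta\chi_0(G)h\quad\text{on }U,\qquad F_\pm=G\quad\text{outside }U .
\]
On $U$, we have $\Delta\Phi(G)=\Phi''(G)|\nabla G|^2\le0$. This is bounded away from zero on the support of $\Delta\{\chi_0(G)h\}$. Hence $\Delta F_\pm\le0$ for small $\delta$. Since $F_\pm-G$ has compact support, $F_\pm$ is the Green potential of $-\Delta F_\pm$, and so it is a superharmonic prior. Taking the minimum with a large constant makes it bounded without changing it near $\theta$.

Apply the hypothesis to $f=1+\epsilon F_\pm$. Use \eqref{eq:ratio}, divide by $\epsilon$, and let $\epsilon\downarrow0$. We obtain $T_{r+s}F_\pm(\theta)\ge T_rF_\pm(\theta)$ for infinitely many $r$. Both operators preserve constants. By Step~1 and the two choices of sign,
\begin{equation}\label{eq:mvp}
(T_r-T_{r+s})(\chi h)(\theta)=O(r^{-\infty})
\end{equation}
along those $r$, where $\chi$ is a smooth cutoff equal to one near $\theta$. By \eqref{eq:mid}, \eqref{eq:rho}, and Laplace's method, the left side has a complete expansion in powers of $1/r$. All of its coefficients must therefore vanish.

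\subsubsection*{Step 3}
Use normal coordinates $v$ at $\theta$, and write $\hbar=1/r$ and $B=B(\theta,\cdot)=|v|^2/4+O(|v|^3)$. For smooth $A$, the Laplace expansion of $r^{d/2}\int\chi Ae^{-rB}\dd\pi_\J$ depends only on the Taylor series of $A$. It defines a map
\[
I:\R[[v,\hbar]]\to\R[[\hbar]]
\]
that is linear over $\R[[\hbar]]$. Give each $v_i$ weight $1$, and give $\hbar$ weight $2$. If $A_n$ is the part of $A$ of lowest weight $n$, then
\begin{equation}\label{eq:lead}
I(A)=(4\pi)^{d/2}\,\E A_n(\sqrt{2\hbar}\,Z,\hbar)+O(\hbar^{(n+1)/2}),\qquad Z\sim\mathrm N_d(0,I_d).
\end{equation}

By \eqref{eq:mid}, \eqref{eq:rho}, and \eqref{eq:mvp}, we have $I(Ah)=0$ for every harmonic germ $h$, where
\[
A=1-e^{-sB}+\hbar\Bigl\{(1-e^{-sB})\rho^{(1)}(\bar\theta)-\frac{sd}2e^{-sB}\Bigr\}+O(\hbar^2).
\]
Introduce the operator
\[
\mathcal D\coloneqq\hbar^2e^{B/\hbar}\Delta e^{-B/\hbar}=|\nabla B|^2-\hbar\,(2\nabla B\cdot\nabla+\Delta B)+\hbar^2\Delta .
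\]
Green's formula gives $I(h\,\mathcal Db)=0$ for all $b\in\R[[v,\hbar]]$. We show that $A=\mathcal Db$ for some $b$.

The part of $\mathcal D$ of lowest weight is
\[
\mathcal D_0=\frac{|v|^2}4-\hbar\Bigl(v\cdot\partial+\frac d2\Bigr)+\hbar^2\sum_i\partial_i^2 .
\]
It raises weight by two, and the other terms raise it by at least three. Every homogeneous polynomial in $v$ is the sum of a multiple of $|v|^2$ and a Euclidean harmonic polynomial. Induction on the power of $\hbar$, and then on the weight, gives
\[
A=\mathcal Db+A',
\]
where $A'$ is a series of terms $\hbar^jH$ with $H$ homogeneous and Euclidean harmonic. We still have $I(A'h)=0$.

Suppose that $A'\ne0$. Collect terms with the same $j$ and the same degree, and take a nonzero term $\hbar^jH$ of lowest weight. The Cauchy--Kovalevskaya theorem provides a harmonic germ $h$ whose leading Taylor polynomial is $H$. Harmonic polynomials of different degrees are orthogonal under the Gaussian distribution. By \eqref{eq:lead}, the leading term of $I(A'h)$ is a positive multiple of $\hbar^j\E H(\sqrt{2\hbar}Z)^2$, which is not zero. This contradiction proves $A'=0$.

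Write $b=b_0+\hbar b_1+\cdots$. The first two powers of $\hbar$ in $A=\mathcal Db$ give
\begin{align}
1-e^{-sB}&=b_0|\nabla B|^2,\label{eq:eik}\\
(1-e^{-sB})\rho^{(1)}(\bar\theta)-\frac{sd}2e^{-sB}&=b_1|\nabla B|^2-2\nabla B\cdot\nabla b_0-b_0\Delta B.\label{eq:tr}
\end{align}
In particular, $b_0(0)=s$.

\subsubsection*{Step 4}
We first show that $B$ is divisible by $|v|^2$. If it is not, write
\[
B=|v|^2\Omega+H+O(|v|^{n+1}),
\]
where $\Omega(0)=1/4$ and $H\ne0$ is Euclidean harmonic and homogeneous of degree $n\ge3$. Gauss's lemma gives $\nabla|v|^2=2v\cdot\partial$. Modulo multiples of $|v|^2$ and terms of degree above $n$, the two sides of \eqref{eq:eik} are $sH$ and $snH$. This is impossible. Thus
\[
B(\theta,\theta')=\Omega(\theta,\theta')\dist^2(\theta,\theta'),
\]
where $\Omega$ is symmetric and analytic near the diagonal.

Let $j$ be the volume density in normal coordinates. On a null ray $v=tu$, put $\alpha(t)=2t\Omega$ and $J(t)=t^{d-2}j$. Gauss's lemma and the identity $\Delta|v|^2=2d+2v\cdot\partial\log j$ give, on this ray,
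\[
\nabla B=\alpha\,\partial_t,\qquad\frac{|\nabla B|^2}B=2\alpha',\qquad\Delta B=\alpha\frac{J'}J+2\alpha' .
\]
The middle quotient is taken after cancelling $|v|^2$. By \eqref{eq:eik}, $b_0=s/(2\alpha')$ on the ray. Substitution in \eqref{eq:tr} gives
\[
\frac{J'}J=(d-2)\frac{\alpha'}\alpha+2\frac{\alpha''}{\alpha'} .
\]
Since $\alpha(t)\sim t/2$ and $j(0)=1$, it follows that
\begin{equation}\label{eq:J}
t^{d-2}j=(2\alpha)^{d-2}(2\alpha')^2 .
\end{equation}
These identities hold at every real base point. After choosing an analytic orthonormal frame, they extend to nearby complex base points by analytic continuation.

\subsubsection*{Step 5}
Let $\theta(t)$ be a nonconstant complex null geodesic, and put
\[
\alpha(t,t')=2(t'-t)\,\Omega(\theta(t),\theta(t')).
\]
The density $j$ is symmetric in its two points~\cite[Ch.~6]{besse}. Applying \eqref{eq:J} from both ends gives $(\partial_{t'}\alpha)^2=(\partial_t\alpha)^2$. On the diagonal the two derivatives are $1/2$ and $-1/2$. Hence $\partial_{t'}\alpha=-\partial_t\alpha$, and $\alpha$ is an odd function of $t'-t$ alone. We write it as $\alpha(t'-t)$.

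We now use the form of $B$ in an exponential family. Its differentials in the two arguments are $\mu(\theta)-\mu(\bar\theta)$ and $\mu(\theta')-\mu(\bar\theta)$. Because $B=\Omega\dist^2$ and $\dot\mu=g\dot\theta$, on the null geodesic they also equal $-\alpha\dot\mu(t)$ and $\alpha\dot\mu(t')$. Subtraction yields
\begin{equation}\label{eq:conic}
\mu(t')-\mu(t)=\alpha(t'-t)\{\dot\mu(t)+\dot\mu(t')\}.
\end{equation}
Write $\alpha(2z)=z-\lambda z^3/3+\cdots$, and expand \eqref{eq:conic} about $(t+t')/2$. The third-order terms give $\dddot\mu=\lambda\dot\mu$, where $\lambda$ is constant along the geodesic. Solving this equation and substituting in \eqref{eq:conic} gives
\[
\alpha(z)=\frac{\tanh(\sqrt\lambda\,z/2)}{\sqrt\lambda},
\]
which is read as $z/2$ when $\lambda=0$.

We claim that $\lambda=0$. By \eqref{eq:J},
\[
(t'-t)^d\,j(\theta(t),\theta(t'))=F(t'-t),\qquad F(z)\coloneqq z^2\{2\alpha(z)\}^{d-2}\{2\alpha'(z)\}^2 .
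\]
The left side is the determinant, in a parallel orthonormal frame at $t'$, of the Jacobi fields that vanish at $t$ and whose derivatives at $t$ form that frame. Jacobi fields along a fixed geodesic form a finite-dimensional space. The determinant is therefore a finite sum of products of a function of $t$ and a function of $t'$.

Differentiating in $t$ shows that the derivatives of $F$ span a finite-dimensional space. Thus $F$ solves a linear differential equation with constant coefficients, and it extends to an entire function. If $\lambda\ne0$, however, $F$ has a pole at $z=\mathrm i\pi/\sqrt\lambda$. This proves the claim.

Consequently, $j=1$ and $\dddot\mu=0$ along every null geodesic. Since $j=1-\mathrm{Ric}(v,v)/6+O(|v|^3)$, the Ricci form vanishes on null vectors. Hence
\begin{equation}\label{eq:ein}
4\,\mathrm{Ric}=\eta g
\end{equation}
for a scalar function $\eta$.

To interpret $\dddot\mu=0$, write $\langle\cdot,\cdot\rangle=g$ and $C=\psi'''$. Define a commutative product on each tangent space by $\langle u\circ y,z\rangle=C(u,y,z)$. Put $u^2=u\circ u$, $u^3=u\circ u^2$, and $L_uy=u\circ y$. The Christoffel symbols in the coordinates $\theta$ are $C/2$. For a geodesic with velocity $u$, we therefore have $\ddot\theta=-u^2/2$ and $\ddot\mu=C(u,u,\cdot)/2$, and
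\[
2\dddot\mu=\psi^{(4)}(u,u,u,\cdot)-\langle u^3,\cdot\rangle .
\]
The right side is one quarter of the differential of the quartic $\psi^{(4)}(u,u,u,u)-|u^2|^2$. This quartic thus vanishes together with its differential on the null cone. The polynomial $|u|^2$ has no repeated factor, so the quartic is divisible by $|u|^4$:
\begin{equation}\label{eq:iso}
\psi^{(4)}(u,u,u,u)=|u^2|^2+2a|u|^4
\end{equation}
for a scalar function $a$.

\subsubsection*{Step 6}
We use the standard formulas of Hessian geometry~\cite{shima}, which follow directly from the Christoffel symbols. The curvature is $R(y,z)=-\frac14[L_y,L_z]$. The tensor $N=\nabla C$ is totally symmetric, and
\[
N(y,u,u,u)=\psi^{(4)}(y,u,u,u)-\tfrac32\langle u^3,y\rangle .
\]
By \eqref{eq:iso},
\begin{equation}\label{eq:N}
N(y,u,u,u)=2a|u|^2\langle u,y\rangle-\tfrac12\langle u^3,y\rangle .
\end{equation}
In an orthonormal frame $(e_i)$, the operator $N_u\coloneqq N(u,u,\cdot,\cdot)$ is accordingly
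\begin{equation}\label{eq:Nu}
N_u=\tfrac{2a}3\bigl(|u|^2I+2uu^\top\bigr)-\tfrac16\bigl(L_{u^2}+2L_u^2\bigr).
\end{equation}

Let $\zeta=\sum_ie_i\circ e_i$, which is the gradient of $\log\det\psi''$. The curvature formula gives
\begin{equation}\label{eq:ric}
4\,\mathrm{Ric}(u,u)=\operatorname{tr}L_u^2-\langle\zeta,u^2\rangle .
\end{equation}
The trace of \eqref{eq:Nu} is $\langle\nabla_u\zeta,u\rangle$. Using \eqref{eq:ein} and \eqref{eq:ric}, we find that the ordinary Hessian in the coordinates $\theta$ satisfies
\begin{equation}\label{eq:beta}
(\log\det\psi'')''=\nabla\zeta+\tfrac12L_\zeta=\beta\psi'',\qquad3\beta=2a(d+2)-\eta .
\end{equation}
Third derivatives are symmetric and $d\ge2$, so $\beta$ is constant.

Define $y\wedge z=zy^\top-yz^\top$ and
\[
W(y,z)\coloneqq[L_y,L_z]+a\,y\wedge z,\qquad W_{ijkl}\coloneqq\langle W(e_i,e_j)e_k,e_l\rangle .
\]
This is an algebraic curvature tensor. By \eqref{eq:ein} and \eqref{eq:ric},
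\[
\sum_iW_{ijil}=\kappa\,\delta_{jl},\qquad\kappa\coloneqq\eta+a(d-1).
\]
We will prove that $W=0$.

The Ricci identity gives
\[
(\nabla^2_{y,z}C-\nabla^2_{z,y}C)(u,u,u)=-3C(R(y,z)u,u,u)=\tfrac34\langle[L_u,L_{u^2}]y,z\rangle .
\]
Differentiating \eqref{eq:N} and using the symmetry of $N$, we see that the left side also equals
\[
\bigl\langle\bigl(-2|u|^2\,u\wedge\nabla a-\tfrac12[L_u,N_u]\bigr)y,z\bigr\rangle .
\]
By \eqref{eq:Nu}, $[L_u,N_u]=\frac{4a}3u\wedge u^2-\frac16[L_u,L_{u^2}]$. Equating the two expressions yields
\begin{equation}\label{eq:jordan}
W(u,u^2)=-3|u|^2\,u\wedge\nabla a .
\end{equation}

Suppose first that $d\ge3$. Schur's lemma shows that $\eta$ is constant. By \eqref{eq:beta}, so are $a$ and $\kappa$. Polarization of \eqref{eq:jordan} gives
\begin{equation}\label{eq:pol}
W(u,y\circ z)+W(y,z\circ u)+W(z,u\circ y)=0 .
\end{equation}
Set $y=z=e_i$ and sum over $i$. Since $L_u$ is symmetric, we obtain $W(u,\zeta)=0$, and hence $\kappa\zeta=0$.

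Next take $(u,y,z)=(e_i,e_j,e_q)$ in \eqref{eq:pol}. Apply the result to $e_i$, pair it with $e_j\circ e_q$, and sum over $i,j,q$. This gives
\[
\kappa|C|^2+2\sum_{i,j,k,l,q}W_{ijkl}C_{jkq}C_{ilq}=0 .
\]
The second term is the inner product of $W$ with the tensor $[L_\cdot,L_\cdot]$. The inner product of $W$ with $a\,(\cdot\wedge\cdot)$ is $2ad\kappa$. Therefore
\[
|W|^2=\kappa\,(2ad-|C|^2).
\]
If $\kappa=0$, then $W=0$. Otherwise $\zeta$ vanishes identically. Then $\beta=0$ and $\eta=2a(d+2)$, and \eqref{eq:ric} gives $|C|^2=d\eta$. It follows that $a\ge0$, $\kappa=3a(d+1)$, and $|W|^2=-2ad(d+1)\kappa\le0$. Thus $W=0$ in either case.

Suppose now that $d=2$, so that $W(y,z)=\kappa\,y\wedge z$. Assume that $\kappa\ne0$ on an open set. There, \eqref{eq:jordan} shows that $u^2$ is a multiple of $u$ for every null $u$. In particular, $C(u,u,u)=0$. Parallel transport preserves null vectors, so $N(\cdot,u,u,u)=0$. By \eqref{eq:N}, $u^3=0$, and hence $u^2=0$. The two null directions span the complexified tangent space, so $C=0$ on the open set. This implies $a=\eta=0$, contrary to $\kappa\ne0$. Thus $\kappa=0$ and $W=0$. Equation \eqref{eq:beta} now reads $\beta=a(d+1)$, so $a$ is constant in this case too.

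The equation $W=0$ says that $\langle u\circ u',y\circ z\rangle-a\langle u,u'\rangle\langle y,z\rangle$ is totally symmetric. Combining this with \eqref{eq:iso} gives
\[
\psi^{(4)}(u,u',y,z)-\langle u\circ u',y\circ z\rangle=a\bigl\{\langle u,y\rangle\langle u',z\rangle+\langle u,z\rangle\langle u',y\rangle\bigr\}.
\]
By the chain rule, the left side is the second derivative of $y^\top V(\mu)z$ with respect to $\mu$ in the directions $gu$ and $gu'$. The right side is the same derivative of $a(y\cdot\mu)(z\cdot\mu)$. Hence $V(\mu)-a\mu\mu^\top$ is affine, which is \eqref{eq:sq}.
\hfill\IEEEQED

\end{document}
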